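\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{props}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{questionLT*}{The complemented subspace problem for operator spaces}
\newtheorem*{questionBanach*}{Banach's problem for operator spaces}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Complemented subspaces and Banach's problem]{The complemented subspace problem and Banach's problem for operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


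\begin{abstract}
We decide whether the two main isomorphic characterizations of Hilbert space by its subspaces hold for operator spaces. The theorem of Lindenstrauss and Tzafriri does: if every closed subspace of an operator space is completely complemented, then the space is completely isomorphic to a homogeneous Hilbertian one. The theorem of Gowers, Komorowski and Tomczak-Jaegermann does not: we construct an operator space which is completely isomorphic to each of its closed infinite dimensional subspaces, with a uniform constant, and is not completely isomorphic to any homogeneous operator space. Its finite dimensional subspaces may be taken to move away from those of $OH$ as slowly as we wish.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Overview}
Three classical problems ask whether a Hilbert space can be recognized from its subspaces. Palais' problem asks if it is enough that one subspace and the corresponding quotient be Hilbert spaces. The answer is negative \cite{ELP, KP}. The other two have positive answers. Lindenstrauss and Tzafriri \cite{LT} proved that a Banach space all of whose closed subspaces are complemented is isomorphic to a Hilbert space. Gowers \cite{Gowers} and Komorowski and Tomczak-Jaegermann \cite{KTJ} solved Banach's homogeneous space problem: an infinite dimensional Banach space isomorphic to all its closed infinite dimensional subspaces is isomorphic to $\ell_2$.

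Corr\^ea \cite{Correa} took Palais' problem to the category of operator spaces. He studied the splitting of extension sequences, and showed that the answer for the operator Hilbert space $OH$ is negative even when the middle space is a Hilbert space. Our purpose is to settle the remaining two problems in this category.

An operator space is \textit{Hilbertian} if it is isometric to a Hilbert space, and \textit{homogeneous} if $\|T\|_{cb} = \|T\|$ for every operator $T$ on it. (We never use the second word in Banach's sense.) The spaces $OH$, $R$, $C$, $\min(\ell_2)$ and $\max(\ell_2)$ have both properties. In a homogeneous Hilbertian space all orthogonal projections are complete contractions, and any two closed subspaces of the same Hilbertian dimension are completely isometric. So it is this whole class which takes the place of Hilbert space in the two problems.

\begin{questionLT*}
Suppose that every closed subspace of an operator space $X$ is completely complemented, or equivalently that every extension sequence with middle space $X$ is completely trivial. Is $X$ completely isomorphic to a homogeneous Hilbertian operator space?
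\end{questionLT*}

\begin{questionBanach*}
Suppose that an infinite dimensional operator space $X$ is completely isomorphic to all its closed infinite dimensional subspaces. Is $X$ completely isomorphic to a homogeneous Hilbertian operator space?
\end{questionBanach*}

In both problems the classical theorems show that $X$ is isomorphic to a Hilbert space. They say nothing about the matrix norms.

The first problem was studied by Oikhberg \cite{Oik00}. He showed that an infinite dimensional space is homogeneous and Hilbertian if its finite dimensional subspaces are ranges of completely contractive projections. He also treated arbitrary constants when both $X$ and $X^*$ are exact, in which case $X$ is completely isomorphic to a row or a column space. We remove both restrictions.

\begin{theorem}\label{teo:A}
For an infinite dimensional operator space $X$ the following are equivalent:
\begin{enumerate}
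\item Every closed subspace of $X$ is completely complemented.
\item There is $\lambda$ such that every finite dimensional subspace of $X$ is the range of a projection of c.b.\ norm at most $\lambda$.
\item $X$ is completely isomorphic to a homogeneous Hilbertian operator space.
\end{enumerate}
If \textup{(2)} holds, the c.b.\ distance in \textup{(3)} is at most $36\lambda^6$.
\end{theorem}

For the second problem, the closest work we know is that of Oikhberg and Rosendal \cite{OikRos}, who asked how simple the relation of complete isomorphism between the subspaces of an operator space can be without being trivial. They found nonhomogeneous Hilbertian spaces in which every subspace has a completely unconditional basis. In their examples the relation is complete $K_\sigma$, so it still has a continuum of classes. Our main result is that it may have only one.

\begin{theorem}\label{teo:B}
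There is an absolute constant $K$ with the following property. Let $H$ be a homogeneous Hilbertian operator space structure on $\ell_2$ which is not completely isomorphic to $\max(\ell_2)$, for instance $H = OH$, and let $\omega : \N \to [1, \infty)$ tend to infinity. Then there is an operator space $X$, isometric to $\ell_2$, such that:
\begin{enumerate}
\item $d_{cb}(X, Y) \leq K$ for every closed infinite dimensional subspace $Y$ of $X$.
\item $X$ is not completely isomorphic to a homogeneous operator space.
\item $d_{cb}(F, H_n) \leq \omega(n)$ for every $n$-dimensional subspace $F$ of $X$.
\end{enumerate}
\end{theorem}

Thus the two characterizations, which are equivalent for separable Banach spaces, are different for operator spaces. In particular, $X$ is the middle space of an extension sequence $0 \to X \to X \to Z \to 0$ which is not completely trivial. The space $X$ may be chosen exact.

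The proof of Theorem \ref{teo:A} is short. It follows the graph argument of Lindenstrauss and Tzafriri, with Pisier's version of Dvoretzky's theorem \cite{PisDvo} in place of the classical one, and the reduction to finite dimensional subspaces is modelled on that of Davis, Dean and Singer \cite{DDS}.

Most of the paper is devoted to Theorem \ref{teo:B}. We encode every finite dimensional subspace of $\ell_2$ by a random isometry into a long interval of coordinates. We then enlarge the matrix norms of $H$ so that the decoding map, and all block diagonal operators whose blocks have Hilbert--Schmidt norm at most $1$, become completely bounded. The point is that the encoding map turns out to be completely bounded too, because operators of the latter kind act on a random code as scalars, up to a bounded Hilbert--Schmidt error. Hence every block subspace of $X$ has a completely complemented copy in $X$. An arbitrary subspace is reduced to block subspaces by splitting an extension sequence, and Pe\l czy\'nski's decomposition method \cite{Pel} finishes the proof.

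Two further ideas are borrowed. Oikhberg and Ricard \cite{OikRic} (see also \cite{Oik09}) perturbed Hilbertian structures by families of matrix valued maps living on widely separated scales, in order to obtain spaces with few completely bounded maps. We use such scales for the opposite purpose. Johnson and Szankowski \cite{JS} used the uniform approximation property of isomorphs of $\ell_2$ to build a non-Hilbertian Banach space in which every subspace is isomorphic to a complemented one. Lemma \ref{lem:uap} and the way we use it are adapted from their work.

We close the introduction with notation and the facts we need. Theorem \ref{teo:A} is proved in Section \ref{sec:2}. Section \ref{sec:3} concerns only operators on $\ell_2$, and contains the construction of the random codes. In Section \ref{sec:4} we define $X$ and prove parts (2) and (3) of Theorem \ref{teo:B}, and in Section \ref{sec:5} we prove part (1). Section \ref{sec:6} lists some open questions.

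\subsection{Operator spaces}
Our general references are \cite{ER} and \cite{PisBook}. Scalars are complex. A linear map $T$ acts on matrices entry by entry, and $\|T\|_{(m)}$ denotes its norm on $m \times m$ matrices, so that $\|T\|_{cb} = \sup_m \|T\|_{(m)}$. Direct sums of operator spaces are $\ell_\infty$-sums. As in \cite{Correa}, an \textit{extension sequence} is an exact sequence $0 \to Y \to X \to Z \to 0$ which identifies $Y$ with a subspace of $X$, and $Z$ with the quotient, completely isomorphically. It is \textit{completely trivial} if the quotient map has a completely bounded linear section, or equivalently if $Y$ is completely complemented in $X$.

For operators between Hilbert spaces, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm. A map of rank one has the same norm and c.b.\ norm. It follows that $\|T\|_{cb} \leq \rank(T) \|T\|$ for every $T$, and that
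\begin{equation}\label{eq:nuclear}
\|uT\|_{cb} \leq \|u\| \|T\|_1
\end{equation}
when $T$ acts between Hilbertian operator spaces and $u$ is a bounded map into any operator space. By Smith's lemma \cite[Proposition 2.2.2]{ER}, $\|u\|_{cb} = \|u\|_{(m)}$ for every map $u$ with values in $M_m$.

Let $H$ be an infinite dimensional homogeneous Hilbertian space. An operator from a closed subspace of $H$ into $H$ extends to $H$ with the same norm, so its c.b.\ norm equals its norm. In particular, all $n$-dimensional subspaces of $H$ are completely isometric to one space, denoted by $H_n$.

We shall use the following theorem of Pisier \cite{PisDvo}. For ultraproducts of operator spaces see \cite[Section 2.8]{PisBook}.

\begin{theorem}[Pisier]\label{teo:dvo}
Every infinite dimensional operator space has an ultrapower which contains, completely isometrically, an infinite dimensional homogeneous Hilbertian operator space.
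\end{theorem}

\section{Completely complemented subspaces}\label{sec:2}
In this section $X$ is an infinite dimensional operator space. For a finite dimensional $F \subset X$, let $\lambda(F)$ and $\lambda_m(F)$ be the infima of $\|P\|_{cb}$ and of $\|P\|_{(m)}$ over all projections $P$ from $X$ onto $F$. The projections onto $F$ of norm at most $c$ form a compact set for pointwise convergence, and $\|P\|_{(m)}$ is lower semicontinuous in $P$ and nondecreasing in $m$. Hence $\lambda(F) = \sup_m \lambda_m(F)$. An Auerbach basis shows that $\lambda(F) \leq \dim F$.

\begin{lemma}\label{lem:uniform}
If every closed subspace of $X$ is completely complemented, then $\sup_F \lambda(F) < \infty$.
\end{lemma}
\begin{proof}
Suppose that the supremum is infinite. Then it is also infinite over the subspaces of any closed $Z \subset X$ of finite codimension $d$. Indeed, let $F \subset X$ be finite dimensional, and let $P$ be a projection onto $F \cap Z$. The space $(\Id - P)F$ has dimension at most $d$, so it is the range of a projection $P'$ with $\|P'\|_{cb} \leq d$. Now $P + P'(\Id - P)$ is a projection onto $F$ of c.b.\ norm at most $\|P\|_{cb} + d(1 + \|P\|_{cb})$.

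We choose finite dimensional subspaces $F_n$, integers $m_n$, and closed subspaces $X = Z_0 \supset Z_1 \supset \cdots$ of finite codimension. Write $S_n = F_1 + \dots + F_n$ and $S_0 = 0$. At step $n$ take $F_n \subset Z_{n-1}$ and $m_n$ such that
\[
\lambda_{m_n}(F_n) > n(1 + \dim S_{n-1}).
\]
Then take $Z_n \subset Z_{n-1}$ such that $\|s\| \leq 2\|s + z\|$ for $s \in M_{m_n}(S_n)$ and $z \in M_{m_n}(Z_n)$. For this it suffices to pick finitely many functionals on $M_{m_n}(X)$ which $2$-norm $M_{m_n}(S_n)$, and to intersect $Z_{n-1}$ with the kernels of their entries.

Let $Q_n$ be the projection from $S_n \oplus Z_n$ onto $S_n$. Then $\|Q_n\|_{(m_n)} \leq 2$ and $\|Q_n\|_{cb} \leq 2\dim S_n$. The closure $Y$ of $\bigcup_n S_n$ is contained in every $S_n \oplus Z_n$. If $P$ is a completely bounded projection onto $Y$, then $(\Id - Q_{n-1})Q_nP$ is a projection onto $F_n$, so
\[
\lambda_{m_n}(F_n) \leq 2(1 + 2\dim S_{n-1})\|P\|_{cb}.
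\]
This gives $n \leq 4\|P\|_{cb}$ for all $n$, which is absurd.
\end{proof}

\begin{props}\label{prop:graph}
Suppose that $X$ satisfies condition \textup{(2)} of Theorem \ref{teo:A}, and let $H \subset X^{\U}$ be given by Theorem \ref{teo:dvo}. Then $d_{cb}(F, H_n) \leq 36\lambda^6$ for every $n$-dimensional $F \subset X$.
\end{props}
\begin{proof}
Each finite dimensional subspace of $X^{\U}$ is an ultraproduct of subspaces of $X$ of bounded dimension. Taking the ultraproduct of projections onto these, we see that $X^{\U}$ also satisfies (2) with constant $\lambda$.

Regard $F$ as a subspace of $X^{\U}$. Let $Q$ be a projection onto $F$ with $\|Q\|_{cb} \leq \lambda$, and let $G$ be an $n$-dimensional subspace of $H \cap \ker Q$. Put $\alpha = d_{cb}(F, H_n)$, and choose $T : F \to G$ with $\|T\|_{cb} = 1$ and $\|T^{-1}\|_{cb} = \alpha$. Let $\mu = 6\lambda^2$, and let $P$ be a projection onto the graph $\{x + \mu Tx : x \in F\}$ with $\|P\|_{cb} \leq \lambda$. Since $Q$ vanishes on $G$,
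\begin{equation}\label{eq:graph}
(\Id - Q)P = \mu TQP, \qquad QP(x + \mu Tx) = x \quad (x \in F).
\end{equation}

Take isometries $j_1, j_2 : G \to H$ with orthogonal ranges. They and their adjoints are complete contractions. Define $S : F \to H$ and $L : H \to F$ by
\[
S = j_1(\Id - Q)P|_F + j_2T, \qquad L = \mu^{-1}T^{-1}j_1^* + \mu QPj_2^*.
\]
By \eqref{eq:graph}, $LSx = QPx + \mu QPTx = x$. Also $\|S\|_{cb} \leq (1 + \lambda)\lambda + 1 \leq 3\lambda^2$ and $\|L\|_{cb} \leq \alpha/\mu + \mu\lambda^2$. As $S(F)$ is completely isometric to $H_n$,
\[
\alpha \leq 3\lambda^2\Big(\frac{\alpha}{\mu} + \mu\lambda^2\Big) = \frac{\alpha}{2} + 18\lambda^6. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:A}]
Orthogonal projections show that (3) implies (1), and (1) implies (2) by Lemma \ref{lem:uniform}. Assume (2). By Proposition \ref{prop:graph}, for each finite dimensional $F \subset X$ there is $T_F : F \to H$ such that $\|x\| \leq \|T_Fx\| \leq 36\lambda^6\|x\|$ for all matrices $x$ over $F$. Put $\|x\|' = \lim_F \|T_Fx\|$, the limit being along an ultrafilter which refines the order filter on the finite dimensional subspaces. This is an operator space structure on $X$, it is $36\lambda^6$-equivalent to the given one, and it is Hilbertian.

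If $f_1, \dots, f_n$ are orthonormal for $\|\cdot\|'$, the Gram matrix of $T_Ff_1, \dots, T_Ff_n$ tends to the identity. Hence the span of the $f_l$, with the new structure, is completely isometric to $H_n$. So the restriction of an operator on $(X, \|\cdot\|')$ to any finite dimensional subspace has the same norm and c.b.\ norm. Therefore $(X, \|\cdot\|')$ is homogeneous.
\end{proof}

\section{Thin operators and random codes}\label{sec:3}
\subsection{Thin operators}
An \textit{interval} is a nonempty finite interval of $\N$. We write $I < I'$ if $\max I < \min I'$, and call a finite or infinite sequence of intervals \textit{successive} if it increases for this order. For $A \subset \N$, $P_A$ is the coordinate projection of $\ell_2$ onto $\ell_2(A)$. We abbreviate $P_{[1, s]}$ to $P_s$, and set $P_0 = 0$.

\begin{definition}\label{def:thin}
An operator $\Theta$ on $\ell_2$ is \textit{thin} if there are two sequences of successive intervals $(I_n)$ and $(I_n')$ such that
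\[
\Theta = \sum_n \Theta_n, \qquad \Theta_n = P_{I_n'}\Theta_nP_{I_n}, \qquad \|\Theta_n\|_2 \leq 1.
\]
The sum is taken in the strong operator topology.
\end{definition}

Thin operators are contractions. The class is closed under adjoints, and under multiplication on either side by diagonal contractions. It contains the diagonal contractions, the isometries $e_n \mapsto y_n$ given by normalized block sequences $(y_n)$, and the partial isometries induced by increasing bijections between subsets of $\N$.

Call a set $\Gamma$ of pairs of indices a \textit{staircase} if each index occurs in only finitely many pairs, and $b \leq b'$ whenever $(a, b), (a', b') \in \Gamma$ and $a < a'$. If $(I_a)$ and $(I_b')$ are sequences of successive intervals, then $\{(a, b) : I_a \cap I_b' \neq \emptyset\}$ is a staircase.

\begin{lemma}\label{lem:stair}
Let $(A_a)$ and $(B_b)$ be sequences of successive intervals, and let $T_{ba} = P_{B_b}T_{ba}P_{A_a}$ be operators which vanish unless $(a, b)$ belongs to a staircase $\Gamma$. Suppose that
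\[
\sup_b \sum_a \|T_{ba}\|_2^2 \leq c^2, \qquad \sup_a \sum_b \|T_{ba}\|_2^2 \leq c^2.
\]
Then the block matrix $(T_{ba})$ defines an operator which is $c$ times a sum of two thin operators.
\end{lemma}
\begin{proof}
Let $\Gamma_1$ consist of the pairs $(a, b) \in \Gamma$ in which $b$ is the smallest index paired with $a$, and let $\Gamma_2 = \Gamma \setminus \Gamma_1$.

If $(a, b), (a', b') \in \Gamma_1$ and $b < b'$, then $a < a'$. So the operators $\sum_{a : (a, b) \in \Gamma_1} T_{ba}$, indexed by $b$, act between successive intervals. Each has Hilbert--Schmidt norm at most $c$.

If $(a, b), (a', b') \in \Gamma_2$ and $a < a'$, there is $b'' < b'$ with $(a', b'') \in \Gamma$, and so $b \leq b'' < b'$. Hence the same conclusion holds for the operators $\sum_{b : (a, b) \in \Gamma_2} T_{ba}$, indexed by $a$.
\end{proof}

\begin{corol}\label{cor:product}
The product of two thin operators is a sum of two thin operators.
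\end{corol}
\begin{proof}
For the product $\Theta'\Theta$, take $T_{ba} = \Theta_b'\Theta_a$. This vanishes unless the range interval of $\Theta_a$ meets the domain interval of $\Theta_b'$. The two sums in Lemma \ref{lem:stair} are $\|\Theta_b'\Theta\|_2^2 \leq 1$ and $\|\Theta'\Theta_a\|_2^2 \leq 1$.
\end{proof}

\subsection{Random codes}
We identify $\ell_2^N$ with $\ell_2([1, N])$. It is essential that the constants in the next result do not depend on $d$.

\begin{props}\label{prop:code}
Given $d, M \in \N$, there are $N \in \N$ and an isometry $V : \ell_2^d \to \ell_2^N$ such that:
\begin{enumerate}
\item $\sum_l \|P_{I_l}V\|^2 \leq 2$ for every family of at most $M$ disjoint intervals $I_l$.
\item For every thin $\Theta$ there is a scalar $\lambda$ with $|\lambda| \leq 1$ and $\|V^*\Theta V - \lambda\,\Id\|_2 \leq 13$.
\end{enumerate}
\end{props}
\begin{proof}
A Gaussian matrix will mean one with independent standard complex Gaussian entries. If $\Gamma$ is an $a \times d$ Gaussian matrix and $B$ is a $d \times b$ matrix with singular values $\sigma_l$ and $\|B\|_2 \leq 1$, then
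\begin{equation}\label{eq:chi}
\Ex \exp\big(\tfrac{1}{2}\|\Gamma B\|_2^2\big) = \prod_l \big(1 - \tfrac{1}{2}\sigma_l^2\big)^{-a} \leq 2^a,
\end{equation}
because $1 - x/2 \geq 2^{-x}$ on $[0, 1]$. Let $A \in M_d$ with $\|A\|_2 \leq 1$, and let $\Gamma'$ be a $b \times d$ Gaussian matrix independent of $\Gamma$. Write $\|\Gamma A\Gamma'^*\|_2 = \zeta\eta$, where $\eta = \|A\Gamma'^*\|_2$. We use $\zeta\eta \leq (\zeta^2 + \eta^2)/2$, and apply \eqref{eq:chi} first to $\zeta$, conditionally on $\Gamma'$, and then to $\eta$. This gives
\begin{equation}\label{eq:block}
\Ex \exp \|\Gamma A\Gamma'^*\|_2 \leq 2^{a + b}.
\end{equation}

Let $\pi = ((I_n), (I_n'))$ be a pair of partitions of $[1, N]$ into the same number of successive intervals. There are at most $4^N$ such pairs. Each defines a seminorm on $M_N$,
\[
S_\pi(B) = \sum_n \|P_{I_n}BP_{I_n'}\|_2.
\]
If $\Theta = P_N\Theta P_N$ is thin, we may enlarge its intervals to form such a pair $\pi$, and then
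\begin{equation}\label{eq:dual}
|\tr(\Theta B)| \leq \sum_n |\tr(\Theta_nP_{I_n}BP_{I_n'})| \leq S_\pi(B).
\end{equation}

Let $G$ be an $N \times d$ Gaussian matrix, and suppose that $\tr A = 0$ and $\|A\|_2 \leq 1$. Then $\Ex\, GAG^* = 0$, and we may use the usual Gaussian decoupling. If $G'$ is an independent copy of $G$, the matrices $G_\pm = (G \pm G')/\sqrt{2}$ are independent Gaussian matrices, and
\[
GAG^* - G'AG'^* = G_+AG_-^* + G_-AG_+^*.
\]
By Jensen's inequality and the Cauchy--Schwarz inequality,
\[
\Ex \exp\big(\tfrac{1}{2}S_\pi(GAG^*)\big) \leq \Ex \exp\big(\tfrac{1}{2}S_\pi(GAG^* - G'AG'^*)\big) \leq \Ex \exp S_\pi(G_+AG_-^*).
\]
The blocks $P_{I_n}G_+AG_-^*P_{I_n'}$ are independent, so by \eqref{eq:block} the last expectation is at most $4^N$. Consequently
\[
\mathbb{P}\Big(\max_\pi S_\pi(GAG^*) > 6N\Big) \leq (16e^{-3})^N,
\]
which tends to $0$. We apply this to the points of a fixed finite $\frac{1}{2}$-net in the Hilbert--Schmidt unit ball of the traceless $d \times d$ matrices. Since $A \mapsto \max_\pi S_\pi(GAG^*)$ is a seminorm, \eqref{eq:dual} shows that, with probability tending to $1$ as $N \to \infty$,
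\begin{equation}\label{eq:good}
\big|\tr(N^{-1}G^*\Theta GA)\big| \leq 12\|A\|_2 \quad \text{for all thin $\Theta$ and all traceless $A$.}
\end{equation}

On the other hand, by the strong law of large numbers applied to the rows of $G$,
\begin{equation}\label{eq:lln}
\max_{I \subset [1, N]} \Big\|N^{-1}G^*P_IG - \frac{|I|}{N}\Id\Big\| \longrightarrow 0
\end{equation}
in probability, where $I$ runs over intervals. In particular, the isometry $V = G(G^*G)^{-1/2}$ satisfies $\|V - N^{-1/2}G\|_2 \to 0$ in probability. So for large $N$ there is a choice of $G$ for which \eqref{eq:lln} gives (1), and \eqref{eq:good} gives $|\tr(V^*\Theta VA)| \leq 13\|A\|_2$ for all thin $\Theta$ and traceless $A$. The latter is (2), with $\lambda = \tr(V^*\Theta V)/d$.
\end{proof}

\section{The space $X$}\label{sec:4}
From now on, $H$ and $\omega$ are as in Theorem \ref{teo:B}.

\subsection{Uniform approximation}
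The separation between the scales of the construction is dictated by the following lemma. Compare with \cite{JS}.

\begin{lemma}\label{lem:uap}
For all $m, n \in \N$ there is $r(m, n) \in \N$ with the following property. If $Y$ is a Hilbertian operator space and $\Phi \subset Y^*$ is a subspace of dimension at most $n$, there is $T : Y \to Y$ such that $\rank T \leq r(m, n)$, $\|T\|_{(m)} \leq 2$, and $\varphi T = \varphi$ for all $\varphi \in \Phi$.
\end{lemma}
\begin{proof}
We first claim that, given $c$ and $d$, there is $\rho$ such that the following holds: if a Banach space $B$ is $c$-isomorphic to a Hilbert space and $\Psi \subset B$ has dimension at most $d$, then there is an operator on $B$ of rank at most $\rho$ and norm at most $2$ which fixes $\Psi$ pointwise.

Otherwise, let $(B_j, \Psi_j)$ be a counterexample for $\rho = j$, and let $B$ and $\Psi$ be the ultraproducts along a free ultrafilter. The space $B$ is isomorphic to a Hilbert space. By Grothendieck's theorem that a reflexive space with the approximation property has the metric approximation property \cite[Chapter VIII]{DU}, there is a finite rank contraction $S$ on $B$ with $\|(\Id - S)|_\Psi\| < 1/(2c)$. Since $B$ is reflexive, $B^*$ is the ultraproduct of the $B_j^*$ \cite{Heinrich}. So $S$ is the ultraproduct of operators $S_j$ with $\rank S_j \leq \rank S$. For infinitely many $j$ we have $\|S_j\| \leq 3/2$ and $\|(\Id - S_j)|_{\Psi_j}\| < 1/(2c)$. If $Q_j$ is a projection onto $\Psi_j$ of norm at most $c$, the operator $S_j + (\Id - S_j)Q_j$ contradicts the choice of $(B_j, \Psi_j)$ for large $j$. This proves the claim.

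The space $M_m(Y)$ is $m^2$-isomorphic to a Hilbert space. Apply the claim to its dual and to the span of the functionals $x \mapsto \varphi(x_{ab})$, $\varphi \in \Phi$, and take adjoints. We get $S$ on $M_m(Y)$, with $\|S\| \leq 2$ and rank bounded in terms of $m$ and $n$, such that $\varphi(Sx) = \varphi(x)$ in $M_m$ for all $\varphi \in \Phi$. Average over the unitary group of $M_m$:
\[
\widetilde{S}x = \iint v^*S(vxw)w^* \, dv \, dw.
\]
The operator $\widetilde{S}$ commutes with left and right multiplication by scalar matrices, so it is the entrywise action of an operator $T$ on $Y$. We have $\|T\|_{(m)} \leq 2$ and $\varphi T = \varphi$ for $\varphi \in \Phi$. The range of $T$ lies in the span of the entries of the elements of the range of $S$, so $\rank T \leq m^2\rank S$.
\end{proof}

\subsection{The construction}
\textit{The blocks.} Fix a partition of $\N$ into successive intervals $J_i$, and nonzero subspaces $F_i \subset \ell_2(J_i)$, such that:
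\begin{enumerate}
\item[(B1)] If $i$ is odd, then $|J_i| = i$ and $F_i = \ell_2(J_i)$.
\item[(B2)] For every $n$, every nonzero subspace $Z \subset \ell_2^n$ and every $\varepsilon > 0$, there are infinitely many even $i$ such that $|J_i| = n$ and $F_i = U(Z)$ for a unitary $U$ with $\|U - \Id\|_1 < \varepsilon$. Here $\ell_2(J_i)$ is identified with $\ell_2^n$ by translation.
\end{enumerate}
This is possible because the Grassmannians are separable. Let $W$ be the closed span of the $F_i$, and let $\Pi = \sum_{i \text{ even}} P_{J_i}$.

\medskip

\textit{The scales.} The identity from $H$ to $\max(\ell_2)$ is not completely bounded. The matrix norms of $\max(\ell_2)$ are computed by the contractions into matrix algebras, so there are maps $u : H \to M_m$ for which $\|u\|_{cb}/\|u\|$ is as large as we like. Since $\|uP_a\|_{cb} \to \|u\|_{cb}$ as $a \to \infty$, we may also require that $u = uP_a$ for some $a$.

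We may therefore choose inductively numbers $\delta_k > 0$, increasing sequences of integers $(m_k)$ and $(a_k)$, and maps $u_k : \ell_2 \to M_{m_k}$, such that
\begin{equation}\label{eq:uk}
u_k = u_kP_{a_k}, \qquad \|u_k\| \leq \delta_k, \qquad \|u_k : H \to M_{m_k}\|_{cb} = k.
\end{equation}
At step $k$ the number $\delta_k$ is chosen first, so small that:
\begin{enumerate}
\item[(S1)] $\delta_k(|J_1| + \dots + |J_k|) \leq 1$. In particular, $\delta_k \leq 1/k$.
\item[(S2)] $\delta_k\, r(m_s, s) \leq 1$ for all $s < k$.
\item[(S3)] $\delta_kn \leq 1$ for the finitely many $n$ with $\omega(n) < k$.
\end{enumerate}

\medskip

\textit{The codes.} We define $0 = n_0 < n_1 < \cdots$ inductively. Given $n_{i-1}$, apply Proposition \ref{prop:code} with $d = \dim F_i$ and $M = a_i + n_{i-1}$, and put $n_i = n_{i-1} + N$ and $\Delta_i = (n_{i-1}, n_i]$. After a translation we obtain an isometry from $F_i$ into $\ell_2(\Delta_i)$ with properties (1) and (2) of that proposition. Extend it by zero on $F_i^\perp$ to a partial isometry $E_i$ of $\ell_2$. The \textit{encoder} and the \textit{decoder} are the contractions
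\[
E = \sum_i E_i, \qquad D = \Pi E^* = \sum_{i \text{ even}} E_i^*.
\]

\medskip

\textit{The matrix norms.} Let $\G_0$ be the set of thin operators, and let
\[
\G_j = \big\{\tfrac{1}{12}\, gD\Theta : g \in \G_{j-1},\ \Theta \text{ thin}\big\}, \qquad \G = \bigcup_{j \geq 0} \G_j.
\]
All elements of $\G$ are contractions. By Corollary \ref{cor:product},
\begin{equation}\label{eq:absorb}
g\Theta \in \G_j + \G_j \quad \text{whenever $g \in \G_j$ and $\Theta$ is thin.}
\end{equation}

\begin{definition}\label{def:X}
The operator space $X$ is $\ell_2$ with the matrix norms
\[
\|x\|_{M_n(X)} = \max\Big\{\|x\|_{M_n(H)},\ \sup_{k \in \N,\, g \in \G} \|u_kg(x)\|_{M_n(M_{m_k})}\Big\}.
\]
\end{definition}

Since $\|u_kg\| \leq 1$, the space $X$ is isometric to $\ell_2$. The identity from $X$ to $H$ and all the maps $u_kg$ on $X$ are complete contractions. If $Y$ is a closed subspace of $X$ or of $H$, and $T : Y \to X$ is bounded, then
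\begin{equation}\label{eq:cb}
\|T\|_{cb} = \max\Big\{\|T\|,\ \sup_{k, g} \|u_kgT\|_{cb}\Big\}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item On $X$ we have $\|D\|_{cb} \leq 12$, and $\|\Theta\|_{cb} \leq 2$ for every thin $\Theta$.
\item If $Y$ is a closed subspace of $X$ or of $H$, and $T : Y \to \ell_2$ is bounded, then
\[
\|u_kT\|_{cb} \leq \min\{k\|T\|,\ \delta_k\|T\|_1,\ 2\|T\|_2\}.
\]
\item $d_{cb}(F, H_n) \leq \omega(n)$ for every $n$-dimensional $F \subset X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:cb}, \eqref{eq:absorb}, and the fact that $\frac{1}{12}gD \in \G$ for $g \in \G$.

In (2), the first two bounds follow from \eqref{eq:uk}, the homogeneity of $H$, and \eqref{eq:nuclear}. For the third let $\|T\|_2 = 1$, and write $T = T' + T''$, where $T'$ collects the singular values greater than $1/k$. Then $\|T'\|_1 \leq k$ and $\|T''\| \leq 1/k$, so $\|u_kT\|_{cb} \leq \delta_kk + 1 \leq 2$.

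By (2) and \eqref{eq:cb}, the identity from $F \subset H$ to $F \subset X$ has c.b.\ norm at most $\max\{1, \sup_k \min(k, \delta_kn)\}$. This is at most $\omega(n)$, by (S3).
\end{proof}

\subsection{The encoder is completely bounded}
The encoder was not among the maps that we forced to be completely bounded. To estimate it we must understand the products $D\Theta E$.

Call an operator $L$ a \textit{truncation} if it has the form
\[
L = \sum_i P_{b_i}\Theta E_i, \qquad \Theta \text{ thin}, \quad 0 \leq b_i \leq a_i + n_{i-1}.
\]

\begin{lemma}\label{lem:trunc}
A truncation $L$ is $\sqrt{2}$ times a sum of two thin operators, and $\|LP_{J_i}\|_2 \leq \sqrt{2}$ for every $i$.
\end{lemma}
\begin{proof}
Write $\Theta$ as in Definition \ref{def:thin}. The operator $T_{ni} = P_{b_i}\Theta_nE_i$ maps $\ell_2(J_i)$ into $\ell_2(I_n')$, and it vanishes unless $I_n$ meets $\Delta_i$. For fixed $n$,
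\[
\sum_i \|T_{ni}\|_2^2 \leq \sum_i \|\Theta_nP_{\Delta_i}\|_2^2 \leq 1.
\]
For fixed $i$, there are at most $b_i$ indices $n$ with $P_{b_i}\Theta_n \neq 0$, and $\|T_{ni}\|_2 \leq \|P_{I_n}E_i\|$. So Proposition \ref{prop:code}(1) gives $\|LP_{J_i}\|_2^2 = \sum_n \|T_{ni}\|_2^2 \leq 2$. Now apply Lemma \ref{lem:stair}.
\end{proof}

\begin{lemma}\label{lem:comp}
For every thin $\Theta$ there are truncations $L$ and $L'$, and thin operators $\Lambda$ and $\Theta'$ which commute with all the $P_{J_i}$, such that
\[
D\Theta E = \Pi L'^*E + DL + \Pi(\Lambda + 13\,\Theta') \quad \text{on } W.
\]
\end{lemma}
\begin{proof}
The operator $E^*\Theta E$ has blocks $E_l^*\Theta E_i : \ell_2(J_i) \to \ell_2(J_l)$. Those with $l < i$ form $E^*L$, and those with $l > i$ form $L'^*E$, where
\[
L = \sum_i P_{n_{i-1}}\Theta E_i, \qquad L' = \sum_l P_{n_{l-1}}\Theta^*E_l.
\]
By Proposition \ref{prop:code}(2), the restriction of $E_i^*\Theta E_i$ to $F_i$ is $\lambda_i\Id + 13\,\Theta_i'$, with $|\lambda_i| \leq 1$ and $\|\Theta_i'\|_2 \leq 1$. Extend $\Theta_i'$ by zero on $F_i^\perp$, put $\Lambda = \sum_i \lambda_iP_{J_i}$ and $\Theta' = \sum_i \Theta_i'$, and multiply by $\Pi$ on the left.
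\end{proof}

\begin{props}\label{prop:encoder}
We have $\|E : Z \to X\|_{cb} \leq 12$ in each of the following cases:
\begin{enumerate}
\item[a)] $Z = W$, with the structure inherited from $X$.
\item[b)] $Z = F_i$ for an odd $i$, with the structure inherited from $H$.
\end{enumerate}
\end{props}
\begin{proof}
All c.b.\ norms in this proof are those of restrictions to $Z$. By \eqref{eq:cb}, it is enough to show that the numbers
\[
\gamma_j = \sup\{\|u_kgE\|_{cb} : k \in \N,\ g \in \G_j\}
\]
are at most $12$.

Let $h$ be either the identity or $\frac{1}{12}gD$ with $g \in \G$. Then $h$ is a contraction, and $h\Theta \in \G$ for every thin $\Theta$. We claim that
\begin{equation}\label{eq:hL}
\|u_khL\|_{cb} \leq 2\sqrt{2} \quad \text{for every truncation $L$.}
\end{equation}
In case a), Lemma \ref{lem:trunc} shows that $hL \in \sqrt{2}(\G + \G)$. In case b) it shows that $\|hL|_Z\|_2 \leq \sqrt{2}$, and we use Lemma \ref{lem:basic}(2).

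We first estimate $\gamma_0$. Let $\Theta$ be thin. Since $u_k = u_kP_{a_k}$,
\[
u_k\Theta E = u_k\Theta\sum_{i < k} E_i + u_k\sum_{i \geq k} P_{a_k}\Theta E_i.
\]
The first term has c.b.\ norm at most $\delta_k\sum_{i < k}|J_i| \leq 1$, by Lemma \ref{lem:basic}(2) and (S1). The last sum is a truncation, because $a_k \leq a_i$ for $i \geq k$. Hence $\gamma_0 \leq 1 + 2\sqrt{2}$, by \eqref{eq:hL}.

Now let $j \geq 1$, and consider the element $\frac{1}{12}gD\Theta$ of $\G_j$, where $g \in \G_{j-1}$. By Lemma \ref{lem:comp}, on $Z$ we have
\[
\tfrac{1}{12}u_kgD\Theta E = \tfrac{1}{12}u_kg\Pi L'^*E + \tfrac{1}{12}u_kgDL + \tfrac{1}{12}u_kg\Pi(\Lambda + 13\,\Theta').
\]
By Lemma \ref{lem:trunc} and \eqref{eq:absorb}, $g\Pi L'^*$ is $\sqrt{2}$ times a sum of four elements of $\G_{j-1}$. So the first term has c.b.\ norm at most $\frac{4\sqrt{2}}{12}\gamma_{j-1}$. The second has c.b.\ norm at most $2\sqrt{2}$, by \eqref{eq:hL}. The third has c.b.\ norm at most $\frac{2 + 26}{12}$ in case a), by Lemma \ref{lem:basic}(1). In case b) it vanishes, since $\Pi P_{J_i} = 0$. Therefore
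\[
\gamma_j \leq \tfrac{1}{2}\gamma_{j-1} + 6,
\]
and $\gamma_j \leq 12$ follows by induction.
\end{proof}

\begin{corol}\label{cor:nonhom}
The space $X$ is not completely isomorphic to a homogeneous operator space.
\end{corol}
\begin{proof}
Otherwise there is $c$ such that $\|T\|_{cb} \leq c\|T\|$ for all operators $T$ on $X$. Fix $k$, take an odd $i \geq a_k$, and let $v$ be an isometry from $\ell_2([1, a_k])$ into $F_i$. By Proposition \ref{prop:encoder} b), the partial isometry $S = EvP_{a_k}$ has c.b.\ norm at most $12$ from $H$ to $X$. Since $S^*S = P_{a_k}$, we have $u_k = u_kS^*S$. As $u_k$ is a complete contraction on $X$,
\[
k = \|u_k : H \to M_{m_k}\|_{cb} \leq \|S^* : X \to X\|_{cb}\, \|S : H \to X\|_{cb} \leq 12c.
\]
This cannot hold for every $k$.
\end{proof}

\section{The subspaces of $X$}\label{sec:5}
In this section all subspaces of $\ell_2$ carry the structure inherited from $X$. We write $Y \approx Z$ if $d_{cb}(Y, Z)$ is bounded by an absolute constant. The c.b.\ norms of all the projections that appear will also be bounded by absolute constants.

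\subsection{Block subspaces}
A \textit{block subspace} is the closed span of a sequence of subspaces $Z_n \subset \ell_2(I_n)$, where the intervals $I_n$ are successive. Some of the $Z_n$ may be zero.

An increasing bijection between two subsets of $\N$ induces a thin partial isometry with thin adjoint. By Lemma \ref{lem:basic}(1), we may therefore move the blocks of a block subspace, without changing their order, at the cost of a factor $4$ in the c.b.\ distance. For the same reason, the decomposition into even and odd coordinates gives
\begin{equation}\label{eq:square}
X \approx X \oplus X.
\end{equation}

\begin{lemma}\label{lem:blockcomp}
For every block subspace $Z$ there is an operator space $Z'$ such that $X \approx Z \oplus Z'$.
\end{lemma}
\begin{proof}
We may discard the zero blocks. By (B2), we can move the blocks to intervals $J_{i_1} < J_{i_2} < \cdots$ with even indices, in such a way that $F_{i_n} = U_n(Z_n)$ for unitaries $U_n$ of $\ell_2(J_{i_n})$ with $\sum_n \|U_n - \Id\|_1 \leq 1/2$. Let $U$ be equal to $U_n$ on $\ell_2(J_{i_n})$ and to the identity on the remaining coordinates. By \eqref{eq:nuclear}, both $U$ and $U^{-1}$ have c.b.\ norm at most $3/2$ on $X$. Thus $Z \approx W'$, where $W'$ is the closed span of the $F_{i_n}$.

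By Proposition \ref{prop:encoder} a), $E : W' \to X$ has c.b.\ norm at most $12$. The operator $\sum_n P_{J_{i_n}}D = \sum_n E_{i_n}^*$ maps $X$ into $W'$, is a left inverse of $E|_{W'}$, and has c.b.\ norm at most $24$. So $X \approx W' \oplus Z'$, where $Z'$ is its kernel.
\end{proof}

\begin{props}\label{prop:absorb}
For every block subspace $Z$ we have $X \oplus Z \approx X$.
\end{props}
\begin{proof}
Adding zero blocks if necessary, we suppose that the sequence $(Z_n)$ is infinite. Let $\widehat{Z}$ be the block subspace whose blocks are translates of
\[
Z_1; \quad Z_1, Z_2; \quad Z_1, Z_2, Z_3; \quad \dots
\]
in this order. The last blocks of these groups form the sequence $Z_1, Z_2, Z_3, \dots$, and deleting them leaves the displayed sequence unchanged. Using the corresponding coordinate projection and moving the blocks, we get $\widehat{Z} \approx \widehat{Z} \oplus Z$. By Lemma \ref{lem:blockcomp}, $X \approx \widehat{Z} \oplus Z'$ for some $Z'$. Hence
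\[
X \oplus Z \approx \widehat{Z} \oplus Z \oplus Z' \approx \widehat{Z} \oplus Z' \approx X. \qedhere
\]
\end{proof}

\subsection{A completely trivial extension sequence}
Throughout this subsection, $Y$ is a closed subspace of $X$ in which $Y \cap c_{00}$ is dense. Coordinate projections need not leave $Y$ invariant. The next lemma provides a substitute for them.

\begin{lemma}\label{lem:cut}
Given $s \in \N$ and $\varepsilon > 0$, there are $t > s$, an operator $T : Y \to Y$, and a diagonal operator $\Lambda$ with $P_s \leq \Lambda \leq P_t$, such that:
\begin{enumerate}
\item $P_sT = P_s|_Y$ and $P_tT = T$.
\item $B = T - \Lambda|_Y$ satisfies $\|B\| \leq \varepsilon$ and $\|B\|_{cb} \leq 5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find $T$ satisfying (1) for some $t > s$, with $\|T\|_{cb} \leq 3$. Apply Lemma \ref{lem:uap} with $m = m_s$ to the span of the first $s$ coordinate functionals. We obtain $T' : Y \to Y$ with
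\[
P_sT' = P_s|_Y, \qquad \|T'\|_{(m_s)} \leq 2, \qquad \rank T' \leq r(m_s, s).
\]
Let $g \in \G$. If $k \leq s$, Smith's lemma gives $\|u_kgT'\|_{cb} = \|u_kgT'\|_{(m_k)} \leq 2$. If $k > s$, Lemma \ref{lem:basic}(2) and (S2) give $\|u_kgT'\|_{cb} \leq 2\delta_kr(m_s, s) \leq 2$. So $\|T'\|_{cb} \leq 2$, by \eqref{eq:cb}.

Since $Y \cap c_{00}$ is dense in $Y$ and $P_s$ has finite rank, $P_s(Y \cap c_{00}) = P_s(Y)$. It follows that each $y \in Y$ can be approximated by vectors $y' \in Y \cap c_{00}$ with $P_sy' = P_sy$. Write $T' = \sum_l \varphi_l \otimes y_l$ as a finite sum with $y_l \in Y$, and replace each $y_l$ by such an approximation. This gives the required $T$.

Now let $p \geq 9/\varepsilon^2$ be an integer. Repeating the first step, we find $s = s_0 < s_1 < \dots < s_p = t$ and operators $T^0, \dots, T^{p-1}$ on $Y$ such that
\[
\|T^j\|_{cb} \leq 3, \qquad P_{s_j}T^j = P_{s_j}|_Y, \qquad P_{s_{j+1}}T^j = T^j.
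\]
Let $T$ and $\Lambda$ be the averages of the $T^j$ and of the $P_{s_j}$, $0 \leq j < p$. Then (1) holds, and $\|B\|_{cb} \leq 3 + 2$. The operators $T^j - P_{s_j}|_Y = (P_{s_{j+1}} - P_{s_j})T^j$ have norm at most $3$ and mutually orthogonal ranges. Therefore $\|B\| \leq 3/\sqrt{p} \leq \varepsilon$.
\end{proof}

\begin{props}\label{prop:split}
There are block subspaces $Y_0, Y_1, Y_2$ and a completely trivial extension sequence
\[
0 \longrightarrow Y_0 \longrightarrow Y_1 \oplus Y_2 \longrightarrow Y \longrightarrow 0.
\]
Moreover, $Y \oplus Y_0 \approx Y_1 \oplus Y_2$.
\end{props}
\begin{proof}
Put $t_0 = 0$, $t_1 = 1$, $k_0 = 1$ and $T_0 = \Lambda_0 = B_0 = 0$. For $n \geq 1$, apply Lemma \ref{lem:cut} with $s = t_n$ and $\varepsilon = 2^{-n}/k_{n-1}$, and call the resulting objects $t_{n+1}$, $T_n$, $\Lambda_n$ and $B_n$. Since $B_n$ has finite rank and $\delta_k \to 0$, we can choose $k_n > k_{n-1}$ such that $\delta_k\|B_n\|_1 \leq 2^{-n}$ for all $k > k_n$.

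We claim that the norm convergent sum $B = \sum_{n \geq 1} (-1)^{n+1}B_n$ satisfies $\|B\|_{cb} \leq 6$. Clearly $\|B\| \leq 1$. Fix $k \in \N$ and $g \in \G$, and let $n \geq 1$ be the first index with $k \leq k_n$. By Lemma \ref{lem:basic}(2),
\[
\|u_kgB_l\|_{cb} \leq
\begin{cases}
\delta_k\|B_l\|_1 \leq 2^{-l}, & \text{if } l < n, \\
\|B_n\|_{cb} \leq 5, & \text{if } l = n, \\
k\|B_l\| \leq k_{l-1}\|B_l\| \leq 2^{-l}, & \text{if } l > n.
\end{cases}
\]
The claim follows from \eqref{eq:cb}.

Let $S_n = T_n - T_{n-1}$. By Lemma \ref{lem:cut}(1), $S_n$ takes values in $Y \cap \ell_2((t_{n-1}, t_{n+1}])$. Let $Y_1$ be the closed span of these subspaces for odd $n$, and $Y_2$ their closed span for even $n$. Both are block subspaces contained in $Y$.

The diagonal operators $\Lambda_n - \Lambda_{n-1}$ are positive and add up strongly to the identity. Hence $\Lambda = \sum_{n \text{ odd}} (\Lambda_n - \Lambda_{n-1})$ is a diagonal contraction, and
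\[
A = \sum_{n \text{ odd}} S_n = \Lambda|_Y + B
\]
converges strongly and has $\|A\|_{cb} \leq 8$. Also $T_n = \Lambda_n|_Y + B_n$ tends strongly to the identity of $Y$, so $\Id - A = \sum_{n \text{ even}} S_n$. Thus $A(Y) \subset Y_1$ and $(\Id - A)(Y) \subset Y_2$. In other words, the map
\[
Y_1 \oplus Y_2 \to Y, \qquad (y_1, y_2) \mapsto y_1 + y_2,
\]
has the section $y \mapsto (Ay, y - Ay)$, of c.b.\ norm at most $9$.

The kernel of this map is completely isometric to $Y_0 = Y_1 \cap Y_2$. If $y \in Y_0$, then $P_{t_1}y = 0$ and $P_{t_n}y \in Y$ for all $n$. So $Y_0$ is contained in the closed span of the subspaces $Y \cap \ell_2((t_n, t_{n+1}])$, $n \geq 1$. The reverse inclusion is clear, and therefore $Y_0$ is a block subspace.
\end{proof}

\subsection{Banach's problem for operator spaces}
We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem \ref{teo:B}]
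Parts (2) and (3) are Corollary \ref{cor:nonhom} and Lemma \ref{lem:basic}(3). For (1), let $Y$ be a closed infinite dimensional subspace of $X$, with orthonormal basis $(f_n)$. Choose $f_n' \in c_{00}$ with $\sum_n \|f_n' - f_n\| \leq 1/2$. The operator $Q = \sum_n \langle \cdot, f_n \rangle (f_n' - f_n)$ has c.b.\ norm at most $1/2$, so $\Id + Q$ is a complete automorphism of $X$. It carries $Y$ onto the closed span of the $f_n'$. We may thus assume that $Y \cap c_{00}$ is dense in $Y$.

Then $Y$ contains a normalized block sequence $(y_n)$. The isometry $U : e_n \mapsto y_n$ and its adjoint are thin. So $U(X) \approx X$, and $UU^*$ is a projection from $Y$ onto $U(X)$ of c.b.\ norm at most $4$. Hence $Y \approx X \oplus Y'$ for some $Y'$, and by \eqref{eq:square},
\[
Y \approx X \oplus X \oplus Y' \approx X \oplus Y.
\]
Let $Y_0, Y_1, Y_2$ be given by Proposition \ref{prop:split}. Applying Proposition \ref{prop:absorb} to each of them, we conclude that
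\[
Y \approx X \oplus Y \approx X \oplus Y_0 \oplus Y \approx X \oplus Y_1 \oplus Y_2 \approx X. \qedhere
\]
\end{proof}

\begin{corol}\label{cor:final}
The space $X$ has the following further properties.
\begin{enumerate}
\item There is an extension sequence $0 \to X \to X \to Z \to 0$ which is not completely trivial.
\item The basis $(e_n)$ is completely unconditional and is completely equivalent to all its normalized block sequences, but no closed infinite dimensional subspace of $X$ is completely isomorphic to a homogeneous space.
\item If $H$ is exact, for instance if $H = R$, then $X$ is exact.
\end{enumerate}
\end{corol}
\begin{proof}
By Theorem \ref{teo:A}, $X$ has a closed subspace which is not completely complemented. It must be infinite dimensional, so it is completely isomorphic to $X$. This proves (1). Part (2) follows from Lemma \ref{lem:basic}(1) and Theorem \ref{teo:B}. For (3), note that $\sup_g \|u_kg\| \to 0$. So Definition \ref{def:X} embeds $X$ completely isometrically into the direct sum of $H$ and the $c_0$-sum of the algebras $\ell_\infty(\G; M_{m_k})$, and this $c_0$-sum is a nuclear $C^*$-algebra.
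\end{proof}

Part (2) should be compared with Zippin's theorem \cite{Zippin}: in a Banach space, a normalized basis equivalent to all its normalized block sequences is equivalent to the usual basis of $c_0$ or of some $\ell_p$.

\section{Some questions}\label{sec:6}
By duality, $X^*$ is completely isomorphic to all its infinite dimensional quotients. Our arguments do not give both properties in a single space.

\begin{question}
Suppose that an operator space is completely isomorphic to all its closed infinite dimensional subspaces and to all its infinite dimensional quotients. Is it completely isomorphic to a homogeneous Hilbertian space?
\end{question}

The constant $K$ produced by the proof of Theorem \ref{teo:B} is large.

\begin{question}
Can $K$ be taken arbitrarily close to $1$? Must an operator space which is completely isometric to all its closed infinite dimensional subspaces be homogeneous?
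\end{question}

Finally, we made no attempt to optimize the estimate in Theorem \ref{teo:A}.

\begin{question}
What is the best order of growth in $\lambda$ for the c.b.\ distance in Theorem \ref{teo:A}?
\end{question}

\end{document}
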